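\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\mathbin{\widehat\otimes}}
\newcommand{\bij}{\rightsquigarrow}
\newcommand{\Lex}{L_{\mathrm{ex}}}
\newcommand{\Lred}{L_{\mathrm{red}}}
\newcommand{\Lder}{L_{\mathrm{der}}}
\DeclareMathOperator{\GL}{GL}
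\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pord}{pord}
\DeclareMathOperator*{\lcm}{l.c.m.}

\begin{document}

\title[Exceptional poles for standard modules]{Exceptional poles of archimedean Rankin--Selberg $L$-functions for standard modules of $\GL_n(\R)$ and $\GL_n(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_1$ and $\pi_2$ be standard modules of $\GL_n(\R)$ or $\GL_n(\C)$, possibly reducible. We show that their exceptional poles of type~$1$ and of type~$2$ agree at each level, and that they are exactly the points at which an explicit bipartite graph has a perfect matching. For irreducible generic representations we deduce a formula for $L(s,\pi_1\times\pi_2)$ in terms of the exceptional poles of derivatives, with no general position hypothesis. The formula has a correction term, and we determine exactly when this term can be omitted.
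\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a local field of characteristic zero. A pole of the Rankin--Selberg integrals for $\GL_n(F)\times\GL_n(F)$ is exceptional when its leading coefficient sees the Schwartz function only at the origin. For non-archimedean $F$, Cogdell and Piatetski-Shapiro \cite{CPS} used these poles to compute local $L$-functions. When the derivatives of two irreducible generic representations $\pi_1,\pi_2$ are completely reducible, they showed that $L(s,\pi_1\times\pi_2)^{-1}$ is the least common multiple of the inverse exceptional factors of the constituents of those derivatives.

The theory over $\R$ was set up by Chai \cite{Chai}, building on work of Chang and Cogdell \cite{CC}. Here an exceptional pole has a level $m\geq0$, and there are two definitions. Type~$1$ is defined by the integrals, and type~$2$ by the existence of an invariant functional. Chai conjectured that they agree. After work of Yadav \cite{Yad24} at level $0$, Jo, Nadimpalli and Yadav \cite{JNY} proved the conjecture for irreducible generic representations of $\GL_n(\R)$. For representations in general position, they also determined the exceptional poles and proved the least common multiple formula. Yadav \cite{Yad26} has since proved parallel results for Asai $L$-functions, where the derivative formula again assumes general position.

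Our main result covers both archimedean fields and every pair of Langlands parameters, and it determines the exceptional poles in all cases. Let $F=\R$ or $\C$, and put $\ell=2$ or $\ell=1$ accordingly. A standard module is induced from essentially square-integrable representations, its \emph{blocks}, in the Langlands order. For a block $\delta$, the function $L(s,\delta)$ is a product of one or two factors $\Gamma_F(s+\mu)$. Given standard modules $\pi_1,\pi_2$ and $s_0\in\C$, let $\cG(s_0)$ be the bipartite graph whose vertices are these factors, for all blocks of $\pi_1$ and of $\pi_2$. A factor $\Gamma_F(s+\mu_1)$ of a block $\delta_1$ of $\pi_1$ is joined to a factor $\Gamma_F(s+\mu_2)$ of a block $\delta_2$ of $\pi_2$ when
\[
s_0+\mu_1+\mu_2\in\ell\Z
\quad\text{and}\quad
L(s,\delta_1\times\delta_2)\text{ has a pole at }s=s_0 .
\]

\begin{thm}\label{main}
Let $F=\R$ or $\C$, and let $\pi_1,\pi_2$ be standard modules of $\GL_n(F)$, with central characters $\omega_1,\omega_2$. For $s_0\in\C$ and $m\in\Z_{\geq0}$, the following are equivalent.
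\begin{enumerate}[label=$(\roman*)$]
\item $s_0$ is an exceptional pole of type~$1$ with level $m$ for $(\pi_1,\pi_2)$.
\item $s_0$ is an exceptional pole of type~$2$ with level $m$ for $(\pi_1,\pi_2)$.
\item $\cG(s_0)$ has a perfect matching, and $\omega_1\omega_2(y)\,|y|_F^{ns_0}=y^{-m}$ for all $y>0$.
\end{enumerate}
\end{thm}

The irreducible generic representations are the irreducible standard modules, so this contains \cite[Theorem~1.1]{JNY}. For them, $(iii)$ takes the simpler form given in Corollary~\ref{generic-case}. The theorem fails if the Langlands order is dropped (Remark~\ref{order-needed}).

To prove that $(ii)$ implies $(iii)$, we tensor a standard module with the linear polynomials on $F^n$ and show that the result is filtered by quotients of standard modules, whose parameters we control. For the implication from $(iii)$ to $(i)$, the uniqueness theorem of Chen and Sun \cite{CS} does not apply, because the modules may be reducible. We cut the matching into pieces of rank at most three and separate the pieces by a deformation, in the spirit of \cite{CPS,Chai}. After embedding some discrete series in principal series and deforming again, we reach an irreducible pair. There we can use the Taylor map argument of \cite{JNY}.

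As an application, we remove the general position hypothesis from the derivative formula. Let $\pi_i$ be an irreducible generic representation of $\GL_{n_i}(F)$ for $i=1,2$. Let $\mathcal D$ be the set of pairs $(\sigma_1,\sigma_2)$ such that, for some $1\leq k\leq\min(n_1,n_2)$, each $\sigma_i$ is an irreducible generic constituent of $\pi_i^{(n_i-k)}$. The factor $\Lex(s,\sigma_1\times\sigma_2)$ collects the exceptional poles with their orders, and $\Lred(s,\sigma_1\times\sigma_2)$ collects each of them once (see Section~\ref{s5}). Writing $\pord$ for the order of a pole, put
\[
g(\pi,\sigma)=\pord_{0}L(s,\pi\times\sigma^\vee)-\pord_{0}L(s,\sigma\times\sigma^\vee).
\]

\begin{thm}\label{formula}
Let $\pi_1,\pi_2$ be irreducible generic representations of $\GL_{n_1}(F)$ and $\GL_{n_2}(F)$. Then $g(\pi_i,\sigma_i)\geq0$ for all $(\sigma_1,\sigma_2)\in\mathcal D$, and
\[
L(s,\pi_1\times\pi_2)^{-1}
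=\lcm_{(\sigma_1,\sigma_2)\in\mathcal D}
\Bigl\{\Lex(s,\sigma_1\times\sigma_2)^{-1}\,
\Lred(s,\sigma_1\times\sigma_2)^{-g(\pi_1,\sigma_1)-g(\pi_2,\sigma_2)}\Bigr\}.
\]
If $L(s,\pi_i)$ has only simple poles, then every $g(\pi_i,\sigma_i)$ is zero.
\end{thm}

In general position the poles of $L(s,\pi_i)$ are simple, and we recover \cite[Theorem~1.2]{JNY}. In general the correction is necessary, even when all derivatives are completely reducible (Example~\ref{counterexample}). The next theorem says exactly when it is not needed.

\begin{thm}\label{sharp}
In the same setting, put $\Lder(s)^{-1}=\lcm_{\mathcal D}\{\Lex(s,\sigma_1\times\sigma_2)^{-1}\}$.
\begin{enumerate}[label=$(\roman*)$]
\item $\Lder(s)$ and $L(s,\pi_1\times\pi_2)$ have the same poles, and the orders of the former are at most those of the latter.
\item The two orders agree at $s_0$ if and only if $\cG(s_0)$ has a perfect matching after its isolated vertices are deleted.
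\item Suppose that $L(s,\pi_1)$ has only simple poles. Then $\Lder(s)=L(s,\pi_1\times\pi_2)$ if and only if $L(s,\pi_2)$ has only simple poles.
\end{enumerate}
\end{thm}

Section~\ref{s2} contains the definitions and the results we quote. In Section~\ref{s3} we show that an exceptional pole of type~$2$ produces a perfect matching. The proof of Theorem~\ref{main} is completed in Section~\ref{s4}. In Section~\ref{s5} we find the generic constituents of the derivatives of any irreducible generic representation and prove Theorems~\ref{formula} and~\ref{sharp}.

\section{Notation and Preliminaries}\label{s2}

Put $G_n=\GL_n(F)$, and let $N_n$ be its upper triangular unipotent subgroup. We write $\nu=|\det|_F$, where $|z|_\C=z\bar z$. Representations are Casselman--Wallach representations of finite length, maps between them are continuous, and $\times$ is normalized induction from a block upper triangular parabolic subgroup. As usual,
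\[
\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2),\qquad
\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1).
\]
Thus $\Gamma_F$ has simple poles at $\ell\Z_{\leq0}$ and no zeros. For $a,b\in\C$ we write $a\preceq b$ if $b-a\in\Z_{\geq0}$, and $a\prec b$ if $b-a\in\Z_{>0}$. Maxima of complex numbers refer to this order.

The blocks are listed below. We give each of them a \emph{position} in $\C^2$.
\[
\begin{array}{c|c|c|c}
F&\delta&\text{position}&L(s,\delta)\\ \hline
\R&\sgn^\epsilon\nu^a,\ \ \epsilon\in\{0,1\}&(a,a)&\Gamma_\R(s+a+\epsilon)\\
\R&D(a,b),\ \ b\prec a&(a,b)&\Gamma_\R(s+a)\Gamma_\R(s+a+1)\\
\C&z^a\bar z^{b},\ \ a-b\in\Z&(a,b)&\Gamma_\C(s+\max(a,b))
\end{array}
\]
Here $D(a,b)$ is the discrete series of $G_2$ of weight $a-b+1$, twisted by $\nu^{(a+b)/2}$. Its contragredient is $D(-b,-a)$. A block at $(a,b)$ has \emph{class} $a+\Z\in\C/\Z$ and \emph{exponent} $t(\delta)=\operatorname{Re}(a+b)/2$. We write $\delta\preceq\delta'$ if this relation holds for both coordinates of the positions.

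The factors $\Gamma_F(s+\mu)$ in the table are the \emph{vertices} of $\delta$, and $\mu+\ell\Z$ is the \emph{colour} of the vertex. Each class contains $\ell$ colours, and a discrete series has one vertex of each colour in its class. On characters, the colour is a homomorphism to $\C/\ell\Z$. It kills the algebraic character $x$ of $\R^\times$ and the algebraic characters $z,\bar z$ of $\C^\times$.

We regard a Langlands parameter as a formal sum $\phi=\delta_1+\dots+\delta_r$ of blocks. Its standard module is $\Delta(\phi)=\delta_1\times\dots\times\delta_r$, where $t(\delta_1)\geq\dots\geq t(\delta_r)$. The $L$-function of two products of blocks is that of the tensor product of their parameters, so it is a product over pairs of blocks. For two characters the factor is $L(s,\chi\chi')$. For a real character $\chi$ at $(c,c)$, and for two discrete series, the factors are \cite{Kna}
\begin{align*}
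L(s,D(a,b)\times\chi)&=\Gamma_\C(s+a+c),\\
L(s,D(a,b)\times D(a',b')^\vee)&=\Gamma_\C(s+a-b')\,\Gamma_\C(s+\max(a-a',b-b')).
\end{align*}
Hence $L(s,\delta\times\delta'^\vee)$ has a pole at $0$ if and only if $\delta\preceq\delta'$ and the two blocks share a colour. In that case
\begin{equation}\label{block-order}
\pord_0L(s,\delta\times\delta'^\vee)=
\begin{cases}
2&\text{if $\delta=D(a,b)$, $\delta'=D(a',b')$ and $a\preceq b'$},\\
1&\text{otherwise.}
\end{cases}
\end{equation}
We say that $\delta$ \emph{precedes} $\delta'$ if $L(s,\delta\times\delta'^\vee)$ has a pole at $1$. This implies $\delta\nu\preceq\delta'$, and so $t(\delta')\geq t(\delta)+1$. Two blocks are \emph{linked} if one precedes the other. We use the following standard facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A product of blocks is irreducible if and only if no two of them are linked, and it is then independent of the order. These products are exactly the irreducible generic representations \cite{SV,Vog}.
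\item\label{R2} Let $\chi,\chi^*$ be real characters of different colours at $(a,a)$ and $(b,b)$, with $b\prec a$. Then $\chi\times\chi^*$ contains $D(a,b)$, with irreducible finite-dimensional quotient. The product $\chi^*\times\chi$ has the same two constituents in the opposite order.
\item\label{R3} Taking continuous Whittaker functionals is an exact functor, and the dimension of the space of such functionals is multiplicative under $\times$ \cite{CHM}, \cite[Chapter~15]{Wal}. For a product of blocks this space is the line spanned by the Jacquet integral. A standard module is isomorphic to its Whittaker model \cite[Section~2]{Jac}, so its irreducible subrepresentations are generic.
\item\label{R4} If $\Hom_{G_n}(\Delta(\phi),\Delta(\phi'^\vee)^\vee)\neq0$, then $\phi=\phi'$. Indeed, the Langlands quotient of each of $\Delta(\phi),\Delta(\phi')$ then occurs in the other, while the remaining constituents of a standard module are strictly smaller in the Langlands ordering \cite[Chapter~IV, Section~4]{BW}.
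\end{enumerate}

Let $G_n$ act on $\cS=\cS(F^n)$ by $(g\Phi)(x)=\Phi(xg)$. Let $\cS^m$ be the subspace of functions vanishing to order at least $m$ at the origin. Let $\cP_m$ be the space of complex-valued homogeneous polynomials of degree $m$ on the real vector space $F^n$. For $F=\R$ it is $\operatorname{Sym}^m(\C^n)$. The degree $m$ Taylor term is an equivariant surjection $\cS\to\cP_m$, and it identifies $\cS^m/\cS^{m+1}$ with $\cP_m$.

Fix a nontrivial unitary character $\psi$ of $F$. Let $\pi_1,\pi_2$ be representations of $G_n$ that are products of blocks, in any order. For Whittaker functions $W_1\in\mathcal W(\pi_1,\psi)$, $W_2\in\mathcal W(\pi_2,\psi^{-1})$ and $\Phi\in\cS$, put
\[
I(s,W_1,W_2,\Phi)=\int_{N_n\backslash G_n}W_1(g)W_2(g)\Phi(e_ng)\nu(g)^s\,dg,
\qquad
\Lambda_s=\frac{I(s,\cdot,\cdot,\cdot)}{L(s,\pi_1\times\pi_2)},
\]
where $e_n=(0,\dots,0,1)$.

\begin{thm}[{Jacquet \cite[Theorems~2.1, 2.3 and~2.6]{Jac}}]\label{jacquet}
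The integrals converge for $\operatorname{Re}s$ large and continue to meromorphic functions that are bounded at infinity in vertical strips. They satisfy
\[
I(1-s,\widetilde W_1,\widetilde W_2,\widehat\Phi)=\pm\gamma(s,\pi_1\times\pi_2,\psi)\,I(s,W_1,W_2,\Phi),
\]
where $\widetilde W(g)=W(w_n{}^tg^{-1})$ and $w_n$ is the long Weyl element. The form $\Lambda_s$ is entire in $s$ and lies in $\Hom_{G_n}(\pi_1\wh\pi_2\wh\cS,\nu^{-s})$. If $\pi_1,\pi_2$ are standard modules, then $L(s,\pi_1\times\pi_2)$ is a finite sum of integrals attached to vectors of $\pi_1\wh\pi_2$. In particular $\Lambda_s\neq0$ for every $s$ in that case.
\end{thm}

\begin{thm}[{Chen--Sun \cite[Theorem~B]{CS}}]\label{chen-sun}
If $\pi_1,\pi_2$ are irreducible, then the space $\Hom_{G_n}(\pi_1\wh\pi_2\wh\cS,\nu^{-s})$ has dimension at most one for every $s$.
\end{thm}

For standard modules, Theorem~\ref{jacquet} shows that the family of integrals has the same poles as the $L$-function. Its leading Laurent coefficient at a pole $s_0$ is a nonzero multiple of $\Lambda_{s_0}$. Chai's definitions therefore read as follows.

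\begin{defn}
Let $\pi_1,\pi_2$ be standard modules of $G_n$. A point $s_0$ is an \emph{exceptional pole of type~$1$ with level $m$} if it is a pole of $L(s,\pi_1\times\pi_2)$ and $\Lambda_{s_0}$ vanishes on $\cS^{m+1}$ but not on $\cS^m$. It is an \emph{exceptional pole of type~$2$ with level $m$} if $\Hom_{G_n}(\pi_1\wh\pi_2\otimes\cP_m,\nu^{-s_0})\neq0$.
\end{defn}

\section{From Exceptional Poles of Type 2 to Perfect Matchings}\label{s3}

\subsection{Langlands Parameters as Filtered Spaces}

We use the geometric parameters of Adams, Barbasch and Vogan \cite{ABV}, written out for $\GL_n$, together with the linear maps between them.

A \emph{filtered space of class} $\omega\in\C/\Z$ is a finite-dimensional complex vector space, graded by the $\ell$ colours in $\omega$, with finite decreasing filtrations indexed by $(\omega,\preceq)$. There is one filtration if $F=\R$, and there are two if $F=\C$. The steps of a filtration need not be graded. A \emph{filtered space} is a finite direct sum of such spaces, of distinct classes.

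A \emph{morphism} is a linear map preserving the grading and each filtration. Subspaces and quotients are always graded and carry the induced filtrations, and short exact sequences are understood in this sense. A bijective morphism need not be an isomorphism.

To a block we attach the graded space with its vertices as basis. For a real character at $(a,a)$ the filtration jumps at $a$. For $z^a\bar z^b$ the two filtrations jump at $a$ and $b$ respectively. For $D(a,b)$, with vertices $v,v^*$, the step of index $c$ is the whole space if $c\preceq b$, the line $\C(v+v^*)$ if $b\prec c\preceq a$, and zero if $a\prec c$. Taking direct sums attaches a filtered space to each parameter $\phi$, and we denote it by $\phi$ too. Then $\phi^\vee$ is the dual space, and twisting by $\nu^s$ adds $s$ to all colours and jumps.

Let $H(\phi,\phi')$ be the space of morphisms and $h(\phi,\phi')$ its dimension. Write $\phi\bij\phi'$ if there is a bijective morphism from $\phi$ to $\phi'$. This relation is transitive and compatible with sums. Let $\cG(\phi,\phi')$ be the bipartite graph in which a vertex of a block $\delta$ of $\phi$ is joined to a vertex of a block $\delta'$ of $\phi'$ when they have the same colour and $\delta\preceq\delta'$. If $\pi_i=\Delta(\phi_i)$, then
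\begin{equation}\label{dictionary}
\cG(s_0)\cong\cG(\phi,\phi')\qquad\text{for}\qquad\phi=\phi_2\nu^{s_0},\quad\phi'=\phi_1^\vee .
\end{equation}

\begin{lemma}\label{linear}
\begin{enumerate}[label=$(\alph*)$]
\item Every filtered space is isomorphic to that of a unique parameter.
\item $h(\phi,\phi')=\pord_0L(s,\phi\otimes\phi'^\vee)$.
\item The largest rank of a morphism $\phi\to\phi'$ is the largest size of a matching in $\cG(\phi,\phi')$. In particular, $\phi\bij\phi'$ if and only if this graph has a perfect matching.
\item The intersection of the kernels of all morphisms $\phi\to\phi'$ is spanned by the isolated vertices of $\phi$. The sum of their images is spanned by the non-isolated vertices of $\phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given two filtrations $A,B$ of a space $V$, choose a complement $V^{a,b}$ of $A^{a+1}\cap B^b+A^a\cap B^{b+1}$ in $A^a\cap B^b$. Then $V=\bigoplus V^{a,b}$, and this splits both filtrations. This proves $(a)$ for $F=\C$. For $F=\R$, let $\theta$ be the involution defining the grading in one class, and take $B=\theta A$. We may choose $V^{b,a}=\theta V^{a,b}$. Then $V^{a,a}$ is a sum of characters, and for $b\prec a$ the space $V^{a,b}\oplus V^{b,a}$ is a sum of copies of $D(a,b)$. The multiplicities are determined by the bigraded quotients and the action of $\theta$ on them.

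By the definitions, $H(\delta,\delta')=0$ unless $\delta\preceq\delta'$. If $\delta\preceq\delta'$, every graded map is a morphism, with one exception. For $D(a,b)$ and $D(a',b')$ with $b'\prec a$, the two matrix entries must be equal. Comparison with \eqref{block-order} gives $(b)$, and $(d)$ is immediate.

A morphism is a direct sum of one matrix for each colour. In any one of these matrices, the entries at edges of the graph can be chosen freely and the others are zero. So the generic rank of this matrix is the largest size of a matching in that colour. A generic morphism attains these ranks for all colours at once, which proves $(c)$.
\end{proof}

Let $w(\phi)$ be the sum of all jumps of $\phi$, with multiplicities. A scalar $y>0$ acts on $\Delta(\phi)$ by $y^{w(\phi)}$. In the notation \eqref{dictionary}, condition $(iii)$ of Theorem~\ref{main} therefore says that
\begin{equation}\label{condition}
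\phi\bij\phi'\qquad\text{and}\qquad m=w(\phi')-w(\phi).
\end{equation}
A bijective morphism can only raise the jumps, so $\phi\bij\phi'$ implies $w(\phi)\preceq w(\phi')$.

\subsection{Algebraic Twists of Standard Modules}

We also write $D(a,a)$ for the irreducible product $\nu^a\times\sgn\nu^a$.

\begin{lemma}[{cf.\ \cite[Subsection~3.1]{JNY}}]\label{rank-two}
\begin{enumerate}[label=$(\alph*)$]
\item For $b\prec a$, the representation $D(a,b)\otimes\cP_1$ has a filtration with graded pieces $D(a+1,b)$ and $D(a,b+1)$.
\item If $\delta\bij\delta'$ are blocks and $m=w(\delta')-w(\delta)$, then $\delta'$ is a quotient of $\delta\otimes\cP_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(b)$ is clear for characters. For $b\preceq a$, the Harish-Chandra module of $D(a,b)$ is induced from $\operatorname{SL}_2(\R)\times\R_{>0}$. The inducing module is the irreducible Verma module $M_k$ of lowest weight $k=a-b+1$, with the character $y^{a+b}$. Now $M_k\otimes\cP_m$ is filtered by the Verma modules $M_{k-m},M_{k-m+2},\dots,M_{k+m}$, which gives $(a)$. If $D(a,b)\preceq D(a',b')$, then $M_{a'-b'+1}$ occurs in this list for $m=(a'-a)+(b'-b)$. Being irreducible, it is also a dual Verma module. The dimension of the space of maps to it is therefore its multiplicity in the list. This gives $(b)$.
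\end{proof}

The tensor identity shows that $(\delta_1\times\dots\times\delta_r)\otimes\cP_m$ has a filtration with graded pieces
\begin{equation}\label{pieces}
(\delta_1\otimes\cP_{m_1})\times\dots\times(\delta_r\otimes\cP_{m_r}),\qquad m_1+\dots+m_r=m .
\end{equation}

\begin{prop}\label{filtration}
The representation $\Delta(\phi)\otimes\cP_m$ has a finite filtration in which each graded piece is a quotient of some $\Delta(\phi'')$ with $\phi\bij\phi''$.
\end{prop}

\begin{proof}
Representations with such a filtration form a class closed under extensions and quotients. Tensoring with $\cP_1$ is exact, $\cP_m$ is a quotient of $\cP_1^{\otimes m}$, and $\bij$ is transitive. So we may assume $m=1$. By \eqref{pieces}, it suffices to treat the product obtained from $\Delta(\phi)=\delta_1\times\dots\times\delta_r$ on replacing one block $\delta_j$ by $\delta_j\otimes\cP_1$. Put $t=t(\delta_j)$. Blocks whose exponents differ by less than $1$ are unlinked, and adjacent unlinked blocks may be interchanged by \ref{R1}.

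Suppose that $\delta_j$ is a complex character or a discrete series. Then $\delta_j\otimes\cP_1$ has the graded pieces $\delta_jz$ and $\delta_j\bar z$, or those of Lemma~\ref{rank-two}$(a)$. The parameter $\beta$ of each piece satisfies $\delta_j\bij\beta$, and its blocks have exponent $t+\frac12$. We move them to the left past all blocks with exponent in $[t,t+\frac12)$. The result is a standard module of the required form.

Suppose that $\delta_j=\chi$ is a real character at $(a,a)$. Then $\delta_j\otimes\cP_1=\chi x$ has exponent $t+1$, and $\chi\bij\chi x$. We must move $\chi x$ to the left past the blocks $\delta_i$ with $i<j$ and $t\leq t(\delta_i)<t+1$. We argue by induction on the number of such blocks still to be passed.

If the next one, $\delta_i$, is not linked to $\chi x$, we interchange the two. Otherwise $\delta_i\nu\preceq\chi x$, and the exponents force equality of the positions. Thus $\delta_i=\chi\sgn$. By \ref{R2} there is an exact sequence
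\[
\chi x\times\chi\sgn\longrightarrow\chi\sgn\times\chi x\longrightarrow D(a+1,a)\longrightarrow0 .
\]
Insert it in the full product. The induction hypothesis applies to the first term, and hence to its image. In the last term, the blocks to the right of $D(a+1,a)$ have exponent at most $t(\delta_i)=t$, and those to its left have exponent at least $t$. Since $D(a+1,a)$ has exponent $t+\frac12$, we can move it into the Langlands order as in the first case. Finally $\chi+\chi\sgn\bij D(a+1,a)$, so this standard module also has the required form.
\end{proof}

\begin{corollary}\label{two-three}
In Theorem~\ref{main}, $(ii)$ implies $(iii)$.
\end{corollary}

\begin{proof}
With the notation \eqref{dictionary}, condition $(ii)$ gives a nonzero map $\Delta(\phi)\otimes\cP_m\to\Delta(\phi'^\vee)^\vee$. Some graded piece in Proposition~\ref{filtration} then has a nonzero map to the same target. By \ref{R4} its parameter $\phi''$ is $\phi'$, so $\phi\bij\phi'$. The action of the positive scalars gives $w(\phi)+m=w(\phi')$.
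\end{proof}

\section{Proof of the Main Theorem}\label{s4}

Let $\phi\bij\phi'$ and $m=w(\phi')-w(\phi)$. Call the pair $(\phi,\phi')$ \emph{good} if $\Lambda_0$ vanishes on $\cS^{m+1}$ whenever $\pi_1$ is a product of the blocks of $\phi'^\vee$ and $\pi_2$ is a product of the blocks of $\phi$, in any order. We show that every such pair is good.

\begin{lemma}\label{deform}
Let $\phi=\sum_{j=1}^r\alpha_j$ and $\phi'=\sum_{j=1}^r\alpha'_j$, where $\alpha_j\bij\alpha_j'$ are parameters. If the pair $\bigl(\sum_j\alpha_j\nu^{ju},\sum_j\alpha'_j\nu^{ju}\bigr)$ is good for all small real $u\neq0$, then $(\phi,\phi')$ is good.
\end{lemma}

\begin{proof}
The integer $m$ does not depend on $u$. Fix the orders of the blocks, two $K$-finite vectors in the compact picture, and $\Phi\in\cS^{m+1}$. Form their Whittaker functions by the Jacquet integral. Let $I_u(s)$ be the resulting integral, $\widetilde I_u(s)$ the dual integral, and $L_u,\gamma_u$ the local factors. Since $\Lambda_0$ is continuous, it suffices to prove that $(I_u/L_u)(0)$ is continuous at $u=0$.

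The Jacquet integral is entire in $u$, and the majorizations of \cite[Sections~3 and~5]{Jac} are locally uniform in $u$. Hence, for large $c$, the functions $I_u(s)$ and $\widetilde I_u(s)$ are continuous in $u$ and uniformly bounded for $|u|\leq1$ and $c-1\leq\operatorname{Re}s\leq c$. Choose $c$ so that $L_0$ has no pole on the boundary of the strip $1-c\leq\operatorname{Re}s\leq c$. For small $u$, the poles of $L_u$ in this strip, with multiplicities, are the zeros of a monic polynomial $p_u$ that depends continuously on $u$.

By Theorem~\ref{jacquet}, each $f_u(s)=e^{s^2}p_u(s)I_u(s)$ is holomorphic and bounded in the strip. On the right edge the bound is uniform in $u$. On the left edge it is uniform too, by the identity $I_u(s)=\pm\gamma_u(s)^{-1}\widetilde I_u(1-s)$ and Stirling's formula. By the Phragm\'en--Lindel\"of principle the $f_u$ are uniformly bounded in the strip. They converge to $f_0$ near the right edge, so $f_u(0)\to f_0(0)$ by Vitali's theorem. Finally, $(p_uL_u)(0)$ is continuous and nonzero at $u=0$.
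\end{proof}

For small $u\neq0$, blocks belonging to different indices $j$ lie in different classes. In proving that a pair is good, we may therefore assume that this is so.

\begin{lemma}\label{blockwise}
If $\phi=\sum\delta_j$ and $\phi'=\sum\delta'_j$ with blocks $\delta_j\bij\delta_j'$, then $(\phi,\phi')$ is good.
\end{lemma}

\begin{proof}
We may assume that the $\delta_j$ lie in distinct classes. Then $\pi_1$ and $\pi_2$ are irreducible by \ref{R1}. Consider the infinitesimal character of a constituent of the piece \eqref{pieces}. Its entries in the class of $\delta_j$ add up to $w(\delta_j)+m_j$. So distinct pieces have no infinitesimal character in common, and the filtration of $\pi_2\otimes\cP_m$ splits. By Lemma~\ref{rank-two}$(b)$, the piece with $m_j=w(\delta'_j)-w(\delta_j)$ maps onto $\pi_1^\vee$.

We obtain a nonzero invariant functional on $\pi_1\wh\pi_2\otimes\cP_m$. As in \cite[Section~4]{JNY}, we compose it with the Taylor map. This gives a nonzero invariant functional on $\pi_1\wh\pi_2\wh\cS$ that vanishes on $\cS^{m+1}$. By Theorem~\ref{chen-sun}, $\Lambda_0$ is a multiple of it.
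\end{proof}

For $F=\C$ this covers all pairs. For $F=\R$, a perfect matching may send the two vertices of a discrete series to different blocks. In the next lemma, $D,D'$ denote discrete series and $\chi,\chi^*,\chi'$ denote real characters.

\begin{lemma}\label{elementary}
Every pair with $\phi\bij\phi'$ is a sum of pairs $\alpha_j\bij\alpha'_j$ of the following kinds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item two blocks $\delta\bij\delta'$;
\item $(\chi+\chi^*,D')$ with $\chi,\chi^*\preceq D'$, or $(D,\chi+\chi^*)$ with $D\preceq\chi,\chi^*$, where $\chi$ and $\chi^*$ have different colours;
\item $(\chi+D,\chi'+D')$ with $D\preceq\chi'\preceq\chi\preceq D'$, where $\chi$ and $\chi'$ have the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Each listed pair has a perfect matching. In (C), match $\chi$ to $D'$ and $D$ to $\chi'$ in one colour, and $D$ to $D'$ in the other.

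Choose a perfect matching of $\cG(\phi,\phi')$ and view it as a multigraph on the blocks. Characters have degree one and discrete series have degree two. The components are thus even cycles of discrete series, and paths whose two ends are characters. Each component lies in one class, so the positions of its characters are comparable. The colours of the edges alternate along a path. An even cycle, or a string of an even number of discrete series, splits into pairs of kind (A) by taking alternate edges. A path with one edge is of kind (A).

Suppose a path has an even number of edges. Its ends $\chi\preceq\chi^*$ lie on the same side and have different colours. If they lie in $\phi$, they form a pair of kind (B) with the neighbour of $\chi^*$. If they lie in $\phi'$, they do so with the neighbour of $\chi$.

Suppose a path has an odd number of edges, at least three. Its ends $\chi$ in $\phi$ and $\chi'$ in $\phi'$ have the same colour. If $\chi\preceq\chi'$, they form a pair of kind (A). Otherwise they form a pair of kind (C) with their two neighbours.

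In each case, what remains of the path is a string of an even number of discrete series.
\end{proof}

\begin{prop}\label{all-good}
Every pair with $\phi\bij\phi'$ is good.
\end{prop}

\begin{proof}
Decompose the pair as in Lemma~\ref{elementary}. By Lemma~\ref{deform} we may assume that distinct summands lie in distinct classes. In each summand of kind (B) or (C), replace every discrete series $D(a,b)$ by two characters of different colours at $(a,a)$ and $(b,b)$. Call the new pair $(\tilde\phi,\tilde\phi')$. The integer $m$ is unchanged.

Let $\delta,\delta'$ be blocks on the first and second side of such a summand, not both characters. Then every coordinate of the position of $\delta$ is $\preceq$ every coordinate of the position of $\delta'$. So the replacement does not change the graph, and \eqref{block-order} gives
\begin{equation}\label{same-order}
h(\tilde\phi,\tilde\phi')=h(\phi,\phi').
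\end{equation}
The modified summands consist of characters and still have perfect matchings. Hence $(\tilde\phi,\tilde\phi')$ is good by Lemma~\ref{blockwise}.

Let $\pi_1,\pi_2$ be products of the blocks of $\phi'^\vee$ and $\phi$. By \ref{R2} they embed in products $\tilde\pi_1,\tilde\pi_2$ of the blocks of $\tilde\phi'^\vee$ and $\tilde\phi$. By \ref{R3}, every Whittaker function of $\pi_i$ is a Whittaker function of $\tilde\pi_i$. By \eqref{same-order}, the ratio $L(s,\tilde\pi_1\times\tilde\pi_2)/L(s,\pi_1\times\pi_2)$ is holomorphic at $0$. Thus the form $\Lambda_0$ for $(\pi_1,\pi_2)$ is a multiple of the restriction of that for $(\tilde\pi_1,\tilde\pi_2)$. It therefore vanishes on $\cS^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After twisting $\pi_2$, we may assume $s_0=0$. If $(i)$ holds, then $\Lambda_0$ induces a nonzero invariant functional on $\pi_1\wh\pi_2\otimes(\cS^m/\cS^{m+1})$, which gives $(ii)$. Corollary~\ref{two-three} shows that $(ii)$ implies $(iii)$.

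Assume $(iii)$, that is, \eqref{condition}. Then $h(\phi,\phi')>0$, so $L(s,\pi_1\times\pi_2)$ has a pole at $0$. The form $\Lambda_0$ is nonzero by Theorem~\ref{jacquet}, and it vanishes on $\cS^{m+1}$ by Proposition~\ref{all-good}. So $0$ is an exceptional pole of type~$1$ with some level $m'\leq m$. The implications already proved give $m'=w(\phi')-w(\phi)=m$.
\end{proof}

\begin{remark}\label{order-needed}
Let $F=\R$, $\pi_2=\nu^{1/2}\times\nu^{-1/2}$ and $\pi_1=\pi_2^\vee$, which is not a standard module. The type~$2$ condition holds at $0$ with level $0$. The Whittaker functional of $\pi_1$ factors through its quotient $D=D(\frac12,-\frac12)$, so the integrals are those of $(D,\pi_2)$. For this pair the vertex of $\nu^{1/2}$ is isolated in $\cG(0)$. Hence $0$ is not exceptional of type~$1$ for these integrals.
\end{remark}

\section{Derivatives and Exceptional $L$-factors}\label{s5}

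From now on we speak simply of exceptional poles. We first study the parameters of irreducible generic representations, then their derivatives, and finally the $L$-factors.

\subsection{Rigid Parameters}

The \emph{shape} of a parameter consists of its colours and the jumps of each filtration, all with multiplicities. The jumps are the entries of the infinitesimal character. Define $E(\phi,\phi')$ by the exact sequence
\begin{equation}\label{complex}
0\to H(\phi,\phi')\to\Hom_{\mathrm{gr}}(\phi,\phi')\to
\bigoplus_{\omega,A}\frac{\Hom_\C(\phi_\omega,\phi'_\omega)}{\Hom_A(\phi_\omega,\phi'_\omega)}\to E(\phi,\phi')\to0 .
\end{equation}
Here $\omega$ runs over the classes and $A$ over the filtrations. The spaces $\Hom_{\mathrm{gr}}$ and $\Hom_A$ consist of the maps preserving the grading and the filtration $A$, respectively. Put $e=\dim E$.

A short exact sequence splits for the grading and for each filtration separately. It therefore gives a six-term exact sequence of the spaces $H$ and $E$, in either variable.

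\begin{lemma}\label{ext}
\begin{enumerate}[label=$(\alph*)$]
\item The difference $h(\phi,\phi')-e(\phi,\phi')$ depends only on the shapes, and $e(\phi,\phi')=h(\phi'\nu,\phi)$.
\item If there are an injective morphism $\alpha\to\phi$ and a surjective morphism $\phi'\to\beta$, then $e(\alpha,\beta)\leq e(\phi,\phi')$.
\item $\Delta(\phi)$ is irreducible if and only if $e(\phi,\phi)=0$. We then call $\phi$ \emph{rigid}. There is a unique rigid parameter $\phi^\circ$ with the shape of $\phi$, and $e(\phi^\circ,\phi'^\circ)\leq e(\phi,\phi')$.
\item $\phi^\circ\bij\phi'^\circ$ if and only if $\phi$ and $\phi'$ have the same colours and, for each filtration, their jumps can be listed as $(a_i)$ and $(a'_i)$ with $a_i\preceq a'_i$. This holds whenever $\phi\bij\phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{complex}, $h-e$ is the number of pairs of vertices of equal colour, minus the number of pairs of jumps $a$ of $\phi$ and $a'$ of $\phi'$, in the same filtration, with $a'\prec a$. We combine this with \eqref{block-order}. Write $[P]=1$ if $P$ holds and $[P]=0$ otherwise. For blocks at $(a,b)$ and $(a',b')$ we find
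\[
e(\delta,\delta')=
\begin{cases}
0&\text{for real characters of the same colour},\\
[a'\prec a][b'\prec b]+[a'\prec b]&\text{for two discrete series},\\
[a'\prec a][b'\prec b]&\text{otherwise}.
\end{cases}
\]
In each case this equals $h(\delta'\nu,\delta)$, which proves $(a)$. In $(b)$, the map $\Hom_\C(\phi_\omega,\phi'_\omega)\to\Hom_\C(\alpha_\omega,\beta_\omega)$ is onto, and hence so is $E(\phi,\phi')\to E(\alpha,\beta)$.

The first assertion of $(c)$ follows from $(a)$ and \ref{R1}. The filtrations of a given shape on a fixed graded space form a product $X$ of flag varieties. The group $\mathbf K$ of graded automorphisms has finitely many orbits on $X$, by Lemma~\ref{linear}$(a)$. By \eqref{complex}, $E(\phi,\phi)$ is the normal space to the orbit of $\phi$. So $\phi$ is rigid exactly when its orbit is the open one. The inequality in $(c)$ is upper semicontinuity.

The condition in $(d)$ is necessary for a bijective morphism between any parameters of these shapes. Conversely, assume it. On a graded space, choose a generic complete flag for each class and each filtration. Label its steps in order, once by the jumps of $\phi$ and once by those of $\phi'$. Both resulting points lie in open orbits, and the identity map is a morphism from the first to the second.
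\end{proof}

Theorem~\ref{main} and Lemma~\ref{ext}$(d)$ give the following classification.

\begin{corollary}\label{generic-case}
Let $\pi_1,\pi_2$ be irreducible generic representations of $G_n$. Then $s_0$ is an exceptional pole if and only if $\pi_2\nu^{s_0}$ and $\pi_1^\vee$ have the same colours, with multiplicities, and their infinitesimal characters have representatives $\lambda$ and $\lambda'$ such that $\lambda'-\lambda$ has nonnegative integer entries. The level is the sum of these entries.
\end{corollary}

For instance, $0$ is an exceptional pole with level $1$ for $(D(0,-1),\,1\times\sgn)$. In general position a discrete series is never matched with characters.

The next lemma is modelled on Schofield's theorem on general representations of quivers \cite{Sch}.

\begin{lemma}\label{schofield}
Let $\xi,\eta$ be rigid and $\phi=(\xi+\eta)^\circ$. There is an exact sequence $0\to\eta\to\phi\to\xi\to0$ if and only if $e(\eta,\xi)=0$. Consequently, any exact sequence $0\to\beta\to\phi\to\alpha\to0$ with $\phi$ rigid gives rise to one of the form $0\to\beta^\circ\to\phi\to\alpha^\circ\to0$.
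\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{ext}$(b)$. Assume $e(\eta,\xi)=0$. Let $X$ and $\mathbf K$ be as above for $V=\eta\oplus\xi$, and let $x_0\in X$ be the direct sum filtration. The group $\mathbf G=\prod_{\omega,A}\GL(V_\omega)$ is transitive on $X$. Let $\mathbf P\subseteq\mathbf G$ be the stabilizer of the subspace $\eta$, and put $Z=\mathbf Px_0$. The cokernel of the differential of the action map $\mathbf K\times Z\to X$ at $(1,x_0)$ is
\[
\operatorname{Lie}\mathbf G/(\operatorname{Lie}\mathbf P+\operatorname{Lie}\mathbf K+\operatorname{Lie}\mathbf G_{x_0})=E(\eta,\xi)=0 .
\]
So $\mathbf KZ$ is dense, and $Z$ meets the open $\mathbf K$-orbit. Every point of $Z$ induces filtrations of the shapes of $\eta$ and $\xi$ on the subspace and the quotient. The points at which both are rigid form an open subset containing $x_0$. Since $Z$ is irreducible, this subset meets the open orbit, and we get the exact sequence.

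For the last assertion, Lemma~\ref{ext} gives $e(\beta^\circ,\alpha^\circ)\leq e(\beta,\alpha)\leq e(\phi,\phi)=0$.
\end{proof}

\subsection{Generic Constituents of Derivatives}

Let $\pi$ be a representation of $G_n$, and let $n=p+q$ with $p,q\geq1$. Let $r_{p,q}(\pi)$ be the Hausdorff space of coinvariants for the unipotent radical of the parabolic subgroup $P_{p,q}$, normalized by the modulus character. It is a representation of $G_p\times G_q$, and $r_{p,q}$ is left adjoint to $\times$. Following \cite[Section~2]{Chai}, the derivative $\pi^{(q)}$ is the largest Hausdorff quotient of $r_{p,q}(\pi)$ on which $N_q$ acts by the Whittaker character. We put $\pi^{(0)}=\pi$.

\begin{lemma}\label{shapes}
One can assign a shape to every irreducible representation of $G_n$ so that all constituents of a product of the blocks of $\phi$ have the shape of $\phi$. Every representation of $G_p\times G_q$ is a direct sum of subrepresentations, in each of which all constituents have the same pair of shapes.
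\end{lemma}

\begin{proof}
Every irreducible representation is a constituent of some principal series $\chi_1\times\dots\times\chi_n$. Its infinitesimal character determines the jumps of $\sum\chi_i$. Its Godement--Jacquet $\gamma$-factor is $\prod\gamma(s,\chi_i,\psi)$ \cite{GJ}. For $\operatorname{Re}s$ very negative, the order of vanishing of this product at $s$ is the number of $\chi_i$ of colour $-s$. So the shape of $\sum\chi_i$ depends only on the constituent. By \ref{R2}, a product of blocks embeds in a principal series of the same shape. This proves the first assertion.

Let $Y$ be a Harish-Chandra module of $G_p\times G_q$, and let $\mathfrak n$ be the nilradical of a Borel subalgebra. For large $j$, $Y$ embeds in the module induced from the finite-dimensional representation $Y/\mathfrak n^jY$ of the Borel subgroup \cite[Section~4.2]{Wal}. Root vectors change the generalized eigencharacters of the torus by algebraic characters, so they preserve colours. Grouping the generalized eigenspaces by colours therefore decomposes $Y/\mathfrak n^jY$ under the Borel subgroup. After a further decomposition by generalized infinitesimal characters, the induced module has the asserted form. Summands with different pairs of shapes have no common constituent, so the submodule $Y$ has this form too.
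\end{proof}

The proof of the next lemma adapts to archimedean fields an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, in the form given by Lapid and M\'inguez \cite[Section~2]{LM}.

\begin{lemma}\label{embedding}
Let $\xi,\eta$ be rigid and $\phi=(\xi+\eta)^\circ$. Then $\Delta(\phi)$ embeds in $\Delta(\xi)\times\Delta(\eta)$ if and only if $e(\eta,\xi)=0$.
\end{lemma}

\begin{proof}
Put $\sigma=\Delta(\xi)$ and $\tau=\Delta(\eta)$, representations of $G_p$ and $G_q$, and let $n=p+q$. By Lemma~\ref{ext}$(a)$, $e(\eta,\xi)=0$ means that no block of $\xi$ precedes a block of $\eta$. In that case $\sigma\times\tau$ can be put in the Langlands order by interchanging unlinked blocks. An irreducible subrepresentation is then generic by \ref{R3}, and it has the shape of $\phi$. So it is $\Delta(\phi)$.

For the converse, we claim that any two nonzero subrepresentations of $\sigma\times\tau$ intersect. For a representation $Y$, let $M_Y(z)\colon Y\nu^z\times\sigma\to\sigma\times Y\nu^z$ be the standard intertwining operator \cite[Chapter~10]{Wal}. It is meromorphic in $z$ and functorial in $Y$, and
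\[
M_{\sigma\times\tau}(z)=(M_\sigma(z)\times1)\circ(1\times M_\tau(z)).
\]
Let $R\colon\tau\times\sigma\to\sigma\times\tau$ be the leading Laurent coefficient of $M_\tau(z)$ at $0$. It is a nonzero intertwining map. Since $\sigma\times\sigma$ is irreducible by \ref{R1}, the leading coefficient of $M_\sigma(z)$ is a nonzero scalar. So that of $M_{\sigma\times\tau}(z)$ is a nonzero multiple of $1\times R$.

Let $S\subseteq\sigma\times\tau$ be a nonzero subrepresentation, and put $T=R^{-1}(S)$. By functoriality, $1\times R$ maps $S\times\sigma$ into $\sigma\times S$. Hence
\[
S\times\sigma\subseteq\sigma\times T\qquad\text{inside }\sigma\times\tau\times\sigma .
\]
Choose $f_0\in S$ and a continuous functional $\lambda$ on $\sigma$ such that $v=(\lambda\otimes1)f_0(1)\in\tau$ is nonzero. Let $\overline U_{n,p}$ be the unipotent radical opposite to $P_{n,p}$. For $v'\in\sigma$ and $\varphi\in C_c^\infty(\overline U_{n,p})$, let $f\in S\times\sigma$ be the section supported in $P_{n,p}\overline U_{n,p}$ with $f(\bar u)=\varphi(\bar u)f_0\otimes v'$. Regard $f$ as an element of $\sigma\times T$, evaluate it at $1$, and apply $\lambda$ to the first factor. The resulting element of $T$ is the section of $\tau\times\sigma$ supported in $P_{q,p}\overline U_{q,p}$ with values
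\[
\bar u\longmapsto\varphi(\operatorname{diag}(1_p,\bar u))\,v\otimes v',\qquad\bar u\in\overline U_{q,p}.
\]
Now $T$ is closed and stable under $G_q\times G_p$, and $\tau$ is irreducible. So $T$ contains every section with compact support in the open cell. The translates of this cell cover $P_{q,p}\backslash G_n$, and a partition of unity gives $T=\tau\times\sigma$. Thus every such $S$ contains the image of $R$, which proves the claim.

Suppose now that a block $\delta$ of $\xi$ precedes a block $\delta'$ of $\eta$. By \ref{R1} we can write $\sigma=\sigma_0\times\delta$ and $\tau=\delta'\times\tau_0$. The product $\delta\times\delta'$ is the contragredient of a reducible standard module, so by \ref{R3} it has an irreducible subrepresentation $J$ that is not generic. Then $\sigma_0\times J\times\tau_0$ is a nonzero subrepresentation of $\sigma\times\tau$ with no generic constituent. By the claim, $\Delta(\phi)$ does not embed in $\sigma\times\tau$.
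\end{proof}

\begin{prop}\label{derivatives}
Let $\pi=\Delta(\phi)$ be an irreducible generic representation of $G_n$, and let $1\leq p\leq n$. The irreducible generic constituents of $\pi^{(n-p)}$ are the $\Delta(\xi)$, where $\xi$ runs over the rigid quotients of $\phi$ of dimension $p$. Each of them is a quotient of $\pi^{(n-p)}$.
\end{prop}

\begin{proof}
We may assume $q=n-p\geq1$. Let $\xi$ be a rigid quotient of $\phi$. By Lemma~\ref{schofield} we may take its kernel $\eta$ to be rigid, and $e(\eta,\xi)=0$. By Lemma~\ref{embedding} and adjunction, $r_{p,q}(\pi)$ maps onto $\Delta(\xi)\wh\Delta(\eta)$. Applying the Whittaker functional of $\Delta(\eta)$ shows that $\pi^{(q)}$ maps onto $\Delta(\xi)$.

Conversely, let $\sigma=\Delta(\xi)$ be an irreducible generic constituent of $\pi^{(q)}$. It occurs in the Whittaker quotient of one summand $Y$ of $r_{p,q}(\pi)$ as in Lemma~\ref{shapes}. The Whittaker quotient of an irreducible $\sigma'\wh\tau$ is $\sigma'$ or zero. So the first of the two shapes attached to $Y$ is that of $\xi$.

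Take an irreducible quotient $\sigma'\wh\tau$ of $Y$. Then $\pi$ embeds in $\sigma'\times\tau$, so $\sigma'$ and $\tau$ are generic by \ref{R3}. Lemma~\ref{ext}$(c)$ gives $\sigma'=\sigma$. It also gives $\phi=(\xi+\eta)^\circ$, where $\tau=\Delta(\eta)$. By Lemmas~\ref{embedding} and~\ref{schofield}, $\xi$ is a quotient of $\phi$.
\end{proof}

\subsection{Exceptional $L$-factors}

We extend the definitions of \cite[Section~5]{JNY}. Call a finite product of factors $\Gamma_F(s-z)$ an \emph{Euler factor}. Suppose that $d\colon\C\to\Z_{\geq0}$ is bounded above by the pole orders of some Euler factor, and that $d(z-\ell)\geq d(z)$ for all $z$. Then there is a unique Euler factor with pole orders $d$, namely
\[
\prod_z\Gamma_F(s-z)^{d(z)-d(z+\ell)} .
\]
Since $\phi\nu^{-\ell}\bij\phi$, Theorem~\ref{main} shows that the exceptional poles of a pair $(\sigma_1,\sigma_2)$ are stable under $z\mapsto z-\ell$. So there are Euler factors $\Lex(s,\sigma_1\times\sigma_2)$ and $\Lred(s,\sigma_1\times\sigma_2)$ whose poles are exactly the exceptional poles. The first has the same orders there as $L(s,\sigma_1\times\sigma_2)$, and the second has simple poles. The least common multiple of finitely many inverse Euler factors is the inverse Euler factor whose order at each point is the largest of their orders.

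Fix rigid parameters $\phi,\phi'$. Call $(\xi,\xi')$ \emph{admissible} if $\xi$ is a nonzero quotient of $\phi$, $\xi'$ is a subspace of $\phi'$, and $\xi\bij\xi'$. For such a pair put
\[
d(\xi,\xi')=h(\xi,\xi')+\bigl(h(\phi,\xi)-h(\xi,\xi)\bigr)+\bigl(h(\xi',\phi')-h(\xi',\xi')\bigr).
\]
The coimage and the image of a nonzero morphism $\phi\to\phi'$ form an admissible pair. Only finitely many isomorphism classes of pairs occur. So if $H(\phi,\phi')\neq0$, one of them occurs for a Zariski dense set of morphisms. We call such a pair \emph{dominant}.

\begin{prop}\label{count}
\begin{enumerate}[label=$(\alph*)$]
\item If $(\xi,\xi')$ is admissible and $\xi,\xi'$ are rigid, then $d(\xi,\xi')\leq h(\phi,\phi')$.
\item If $(\xi,\xi')$ is dominant, then $\xi,\xi'$ are rigid and $d(\xi,\xi')=h(\phi,\phi')$.
\end{enumerate}
\end{prop}

\begin{proof}
For every admissible pair, Lemma~\ref{ext}$(b)$ gives
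\begin{equation}\label{vanishing}
e(\phi,\xi)=e(\xi,\phi')=e(\xi',\phi')=0,\qquad
e(\xi,\xi')\leq\min\{e(\xi,\xi),e(\xi',\xi')\}.
\end{equation}

$(a)$ Let $\eta$ be the kernel of $\phi\to\xi$, and let $\eta'=\phi'/\xi'$. Since $\xi$ and $\xi'$ are rigid, the six-term sequences give
\begin{equation}\label{g}
h(\phi,\xi)-h(\xi,\xi)=h(\eta,\xi),\qquad h(\xi',\phi')-h(\xi',\xi')=h(\xi',\eta').
\end{equation}
Together with \eqref{vanishing}, they also give
\[
h(\phi,\phi')=h(\xi,\phi')+h(\eta,\phi')=h(\xi,\xi')+h(\xi,\eta')+h(\eta,\phi').
\]
The injection $\xi\to\phi'$ gives $h(\eta,\phi')\geq h(\eta,\xi)$, and the surjection $\xi\to\xi'$ gives $h(\xi,\eta')\geq h(\xi',\eta')$. This proves $(a)$.

$(b)$ Consider the open subset of $H(\phi,\xi)\times H(\xi,\xi')\times H(\xi',\phi')$ on which the three maps are surjective, bijective and injective, respectively. Composition maps it onto a dense subset of $H(\phi,\phi')$. The group $\Aut\xi\times\Aut\xi'$ has dimension $h(\xi,\xi)+h(\xi',\xi')$ and acts freely on the fibres. Hence $h(\phi,\phi')\leq d(\xi,\xi')$.

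By Lemmas~\ref{schofield} and~\ref{ext}$(d)$, the pair $(\xi^\circ,\xi'^\circ)$ is admissible too. Since $h-e$ depends only on shapes, \eqref{vanishing} and part $(a)$ give
\[
d(\xi,\xi')=d(\xi^\circ,\xi'^\circ)+e(\xi,\xi')-e(\xi,\xi)-e(\xi',\xi')
\leq d(\xi^\circ,\xi'^\circ)\leq h(\phi,\phi').
\]
So equality holds throughout, and $e(\xi,\xi)+e(\xi',\xi')=e(\xi,\xi')$. By the inequality in \eqref{vanishing}, both terms on the left vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $\pi=\Delta(\phi)$ be irreducible, and let $\Delta(\xi)$ be a generic constituent of one of its derivatives. By Proposition~\ref{derivatives}, $\xi$ is a rigid quotient of $\phi$, with kernel $\eta$, say. As in \eqref{g}, we have $g(\pi,\Delta(\xi))=h(\eta,\xi)\geq0$. The poles of $L(s,\pi)$ are all simple exactly when the vertices of $\phi$ have distinct colours. In that case $\eta$ and $\xi$ share no colour, and $h(\eta,\xi)=0$.

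Now fix $s_0$, and let $\phi,\phi'$ be as in \eqref{dictionary}. Apply Proposition~\ref{derivatives}, duality and Theorem~\ref{main}. They show that the pairs in $\mathcal D$ for which $s_0$ is exceptional correspond to the admissible pairs of rigid parameters, through
\[
\sigma_2\nu^{s_0}=\Delta(\xi),\qquad\sigma_1^\vee=\Delta(\xi').
\]
By Lemma~\ref{linear}$(b)$, the corresponding term of the least common multiple vanishes at $s_0$ to order
\[
h(\xi,\xi')+g(\pi_2,\sigma_2)+g(\pi_1,\sigma_1)=d(\xi,\xi').
\]
The other terms do not vanish at $s_0$. If $h(\phi,\phi')=0$, there are no admissible pairs. Otherwise the largest order is $h(\phi,\phi')$, by Proposition~\ref{count}. Since $h(\phi,\phi')=\pord_{s_0}L(s,\pi_1\times\pi_2)$, the two sides of the formula have the same order at every point. Both are inverse Euler factors, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
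Part $(i)$ follows from Theorem~\ref{formula}. In $(ii)$ we may assume that $s_0$ is a pole, since otherwise the graph has no edges. The orders agree exactly when $h(\xi,\xi')=h(\phi,\phi')$ for some admissible pair of rigid parameters. Composition embeds $H(\xi,\xi')$ in $H(\phi,\phi')$. So this equality says that every morphism $\phi\to\phi'$ is induced by a morphism $\xi\to\xi'$.

Suppose this holds, and put $k=\dim\xi$. By Lemma~\ref{linear}$(d)$, each side of $\cG(s_0)$ has at most $k$ non-isolated vertices. Since $\xi\bij\xi'$, Lemma~\ref{linear}$(c)$ gives a matching of size $k$. It covers all non-isolated vertices.

Conversely, suppose some matching covers all non-isolated vertices. By Lemma~\ref{linear}$(c)$ and $(d)$, the kernel of a generic morphism is the intersection of all kernels, and its image is the sum of all images. Its coimage and image then form a dominant pair through which every morphism factors. They are rigid by Proposition~\ref{count}$(b)$. This proves $(ii)$.

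In $(iii)$, the vertices of $\pi_1$ have distinct colours. If the same holds for $\pi_2$, every vertex of every $\cG(s_0)$ has degree at most one, and $(ii)$ applies. Otherwise, take two vertices of $\pi_2$ with the same colour $\mu_2$, and any vertex $v$ of $\pi_1$, of colour $\mu_1$. Choose $s_0\in-\mu_1-\mu_2+\ell\Z$ with very negative real part. Both chosen vertices of $\pi_2$ are then joined to $v$ and to nothing else. By $(ii)$ the orders differ at $s_0$.
\end{proof}

\begin{Example}\label{counterexample}
Let $F=\R$, $\pi_1=1\times\nu^{1/2}$ and $\pi_2=1\times\nu^2$. Both are irreducible and generic. Their first derivatives are $1\oplus\nu^{1/2}$ and $1\oplus\nu^2$, which are completely reducible. The function
\[
L(s,\pi_1\times\pi_2)=\Gamma_\R(s)\Gamma_\R(s+2)\Gamma_\R(s+\tfrac12)\Gamma_\R(s+\tfrac52)
\]
has a double pole at $-2$. This pole is not exceptional for $(\pi_1,\pi_2)$, because the vertex of $\nu^{1/2}$ is isolated. Pairs of characters have only simple poles, so $\Lder$ has a simple pole at $-2$. Thus the direct analogue of \cite[Theorem~2.1]{CPS} is false over $\R$. In Theorem~\ref{formula}, the missing order comes from the pair $(1,\nu^2)$, for which $g(\pi_2,\nu^2)=1$.
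\end{Example}

\end{document}
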